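\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\tw}{\vartheta}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\Kh}{Kh}
\newcommand{\HFKh}{\widehat{\HFK}}
\newcommand{\rKh}{\widetilde{\Kh}}

\begin{document}

\title{On the homology ranks of ribbon knots modulo 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

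\begin{abstract}
Dunfield, Gong, Hockenhull, Marengon and Willis showed by a computer search that neither the knot Floer homology nor the reduced Khovanov homology of a ribbon knot need have rank 1 modulo 8. We give a proof of their theorem that can be checked by hand. For knot Floer homology, the $(3,1)$-cable of the stevedore knot has rank 29. For Khovanov homology, we construct two symmetric unions whose ranks differ by 4 modulo 8 over every field of characteristic other than 2.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology and Khovanov homology both recover the determinant of a knot as an Euler characteristic, and for alternating knots the determinant is just their rank. Since a ribbon knot has determinant 1 modulo 8, it was natural to expect the same of the two ranks. We write $\HFKh$ for knot Floer homology over $\F_2$, and $\rKh_\kk$ for reduced Khovanov homology over a field $\kk$.

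\begin{conjecture}[{Folk Conjecture, see \cite[Conjecture 1.1]{DGHMW}}]\label{conj:folk}
Fix a prime field $\kk$. Every ribbon knot $R\subset S^3$ satisfies
\begin{enumerate}[(a)]
\item $\rk\HFKh(R)\equiv 1\pmod 8$; and
\item $\rk\rKh_\kk(R)\equiv 1\pmod 8$.
\end{enumerate}
\end{conjecture}

Dunfield, Gong, Hockenhull, Marengon and Willis disproved this.

\begin{theorem}[{\cite[Theorem 1.2]{DGHMW}}]\label{thm:main}
Part (a) of Conjecture \ref{conj:folk} fails. Part (b) fails over $\Q$ and over $\F_p$ for every odd prime $p$.
\end{theorem}

Their twelve counter-examples came from a sample of 2.4 million ribbon knots, and the homology of each was computed by machine. Our purpose is to remove the computer from the proof. Theorem \ref{thm:main} is immediate from the next two results.

\begin{theorem}\label{thm:HFK}
For $m\geq2$, the $(m,1)$-cable of the stevedore knot $6_1$ is a ribbon knot whose knot Floer homology has rank $12m-7$. This is $5$ modulo $8$ when $m$ is odd.
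\end{theorem}

\begin{theorem}\label{thm:Kh}
There are ribbon knots $R_+$ and $R_-$ such that, for every field $\kk$ of characteristic other than $2$,
\[
\rk\rKh_\kk(R_+)-\rk\rKh_\kk(R_-)=612\equiv4\pmod 8.
\]
In particular, $\rk\rKh_\kk(R_+\#R_-)\equiv5\pmod8$ for all such $\kk$.
\end{theorem}

The knots $R_\pm$, defined in \eqref{eq:R}, are symmetric unions with a single crossing on the axis. So Theorem \ref{thm:Kh} also answers \cite[Question 5.1]{DGHMW} in the negative away from characteristic 2.

\subsection{Idea of the proofs}
Theorem \ref{thm:HFK} is a count of intersection points of curves in a cylinder. For Theorem \ref{thm:Kh}, we delete a crossing from the torus knot $T_{4,5}$. The complex of the remaining tangle splits into a part made of three trivial tangles and a part $Z$ that is unchanged by twisting. The knots $R_\pm$ each contain this tangle and its mirror image, and differ only in how these are twisted. The contribution of $Z$ paired with its own mirror image is then the same for both knots, and we never have to compute it. All other contributions are multiples of determinants of small knots.

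\subsection{Comparisons with earlier work}
The closest work is \cite{DGHMW}, whose Khovanov counter-examples have much smaller diagrams than ours. Apart from the general theory recalled in Section \ref{sec:background}, we quote just one calculation: the Khovanov homology of the $(-2,3,7)$-pretzel knot, which has rank 9. It is a case of Manion's formula for pretzel links \cite{Manion}, which is proved by hand.

\subsubsection{Knot Floer homology}
Petkova \cite{Petkova} computed $\HFKh$ for the $(m,mn+1)$-cables of all thin knots, so the groups in Theorem \ref{thm:HFK} are not new; our observation is that they violate Conjecture \ref{conj:folk}. We obtain their ranks from the cabling formula of Hanselman and Watson \cite{HW}, which was applied to ribbon knots in \cite{HKP} and to the figure-eight knot in \cite{HKPS}.

\subsubsection{Khovanov homology}
Our splitting is modelled on the division of Khovanov multicurves into rational and special components, due to Kotelskiy, Watson and Zibrowius \cite{KWZ,KWZlinear}, although we do not use their classification theorems. The summand $Z$ plays the role of the special components. It is known that these behave differently outside characteristic 2 (see \cite{Zibrowius}), and the 2-torsion of $T_{4,5}$ behind Lemma \ref{lem:two} appears in Shumakovitch's tables \cite{Shumakovitch}. Our proof of that lemma uses the annulus between two parallel components, an idea from the study of cables in \cite{Khovanov,GLW}.

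\subsection{Organisation}
Section \ref{sec:background} collects the facts we quote, and Section \ref{sec:cables} proves Theorem \ref{thm:HFK}. In Section \ref{sec:tangle} we split the complex of our tangle. In Section \ref{sec:unions} we deduce Theorem \ref{thm:Kh}.

\section{Background}\label{sec:background}

\subsection{Immersed curves}
A knot $K$ has an associated collection of immersed curves in the cylinder $(\R/\Z)\times\R$, punctured at $\{0\}\times\Z$ \cite{HRW}. All local systems in this paper are trivial.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:rank} The rank of $\HFKh(K)$ is the minimal number of intersections of these curves with the vertical line through the punctures \cite[Section 4]{HRW}.
\item\label{F:thin} If $K$ is alternating and $\tau(K)=0$, the curves are one horizontal circle and $(\det K-1)/4$ figure-eight curves, each enclosing two adjacent punctures \cite{Petkova,HRW}.
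\item\label{F:cable} The curves of the $(m,1)$-cable of $K$ are obtained as follows \cite[Theorem 1]{HW}. Draw $m$ copies of the picture for $K$ side by side, each stretched vertically by a factor of $m$ and placed one unit below the previous copy. Join the loose ends. Then slide the punctures horizontally onto one vertical line, dragging the curves along.
\end{enumerate}

\subsection{Khovanov homology of links}
Fix a field $\kk$ of characteristic other than 2, and drop it from the notation. We write $t^iq^j$ for homological degree $i$ and quantum degree $j$, and set $\delta=j/2-i$. The following facts are standard.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:det} The sum of $e^{\pi\sqrt{-1}\,\delta}$ over a homogeneous basis of $\rKh(L)$ has absolute value $\det L$. If $L$ is a non-split two-bridge link, then $\rk\rKh(L)=\det L$ \cite{MO}. For knots, the rank is odd and is multiplicative under connected sum.
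\item\label{K:dot} A dot on a link diagram acts on $\rKh$, and this action changes sign when the dot moves past a crossing \cite{BS}. A dot at the basepoint acts as zero. Hence every dot on a knot acts as zero.
\item\label{K:Lee} If $L$ has two components, the reduced Lee spectral sequence runs from $\rKh(L)$ to a space of dimension 2. Its differentials raise $i$ by one and strictly raise $j$ \cite{Lee,KWZ}.
\end{enumerate}

\subsection{Khovanov complexes of tangles}
Our tangles have four ends, and the north-west end is marked. We write $A+B$ for the tangle with $B$ attached to the right of $A$, and $\overline A$ for the left-right mirror image of $A$. The closure $N(A)$ joins the two top ends and joins the two bottom ends. We denote the rational tangle of fraction $\rho$ by $[\rho]$, and put
\[
P=[0]\quad\text{(two horizontal arcs)},\qquad Q=[\infty]\quad\text{(two vertical arcs)}.
\]
The operation $\tw$ adds a crossing between the two bottom ends, with the sign for which $\tw[u/v]=[u/(u+v)]$.

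We use Bar-Natan's category of dotted cobordisms over $\kk$ \cite[Section 11.2]{BN}, with a dot on the sheet through the marked end set to zero. After removing circles \cite{BNfast}, every object is a sum of shifted copies of $P$ and $Q$. The morphisms between $P$ and $Q$ have a basis consisting of the two identities, the two saddles $S$, of quantum degree $-1$, and the two endomorphisms $x=S^2$. Here $x$ is a dot on the unmarked arc, and $S^3=0$. This is the zigzag algebra of type $A_2$, and we identify an object $A$ with the projective module $\Hom(P\oplus Q,A)$ over it. The coefficient of $x$ is a non-degenerate symmetric trace. Hence $P$ and $Q$ are also injective, and $\Hom(A,B)$ is dual to $\Hom(B,A)$.

Each tangle has a bounded complex in this category, well defined up to homotopy equivalence and shift, which we denote by the same letter. The complex $\Hom(A,B)$ is the reduced Khovanov complex of $N(\overline A+B)$, up to shift \cite{BN,KWZ}. For arbitrary bounded complexes, set
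\[
\pair AB=\dim H^*\Hom(A,B)=\pair BA.
\]
For a tangle $C$, the operations $A\mapsto A+C$ and $A\mapsto\tw^{\pm1}A$ leave the marked end alone. They therefore extend to complexes, preserving sums, cones and homotopy equivalences. We have
\begin{equation}\label{eq:adjoint}
\pair{A+C}{B}=\pair{A}{B+\overline C},\qquad \pair{\tw A}{\tw B}=\pair AB.
\end{equation}
Indeed, the two sides of the first equation come from the same diagram on $S^2$, and $\tw$ is invertible. Direct sums of complexes are always written $\oplus$.

Finally, the endomorphism ring of the marked arc is $\kk$. So tying a link $L$ into the marked arc of $P$ or $Q$ tensors that object with the reduced complex of $L$.

\section{Cables of the stevedore knot}\label{sec:cables}

\begin{proof}[Proof of Theorem \ref{thm:HFK}]
The cable bounds a ribbon disc, made from $m$ parallel copies of a ribbon disc for $6_1$ and $m-1$ half-twisted bands.

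The knot $6_1$ is alternating and slice, with determinant 9. By \ref{F:thin}, its curves are a horizontal circle and two figure-eights. Apply \ref{F:cable}. The horizontal circle becomes the curve of the $(m,1)$-cable of the unknot, and so contributes one intersection point.

Number the columns of punctures $0,\dots,m-1$ from the left, so that column $i$ has its punctures at the heights congruent to $-i$ modulo $m$. A figure-eight in column $i$ runs along the vertical segment between two punctures, at heights $h$ and $h+m$. The punctures at heights $h+1,\dots,h+i$ lie to the left of this segment, and those at heights $h+i+1,\dots,h+m-1$ lie to its right. After the punctures are aligned, the interior of the segment therefore crosses the vertical line once if $0<i<m-1$, and not at all otherwise.

The figure-eight meets the line twice near each end of the segment, and twice more if there is an interior crossing. Consecutive intersection points lie in different gaps between punctures, so there are no bigons and the count is minimal. Thus the $m$ copies of each figure-eight contribute $4m+2(m-2)$ points. By \ref{F:rank}, the rank is $1+2(6m-4)=12m-7$.
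\end{proof}

\section{A tangle in the torus knot $T_{4,5}$}\label{sec:tangle}

Let $\sigma_1,\sigma_2,\sigma_3$ be the generators of the 4-strand braid group, let $\Delta^2$ be the full twist, and let $e_i$ be the cap-cup resolution of $\sigma_i$. Put
\[
\beta=\Delta^2\sigma_1\sigma_2.
\]
The closure of $\beta\sigma_3$ is a diagram of $T_{4,5}$ on $S^2$. Let $X$ be the tangle outside a small disc around the final crossing $\sigma_3$. Position $X$ so that $\Hom(Q,X)$ and $\Hom(P,X)$ are the complexes of the closures of $\beta$ and $\beta e_3$, respectively. Since $T_{4,5}$ is a knot and $\beta$ closes to a 2-component link, $X$ has no closed components and connects its ends as $Q$ does.

This section proves the following.

\begin{proposition}\label{prop:split}
Suppressing grading shifts, we have $X\simeq W\oplus Z$, where
\[
W=Q\oplus\big(Q\xrightarrow{\lambda x}Q\big)\ \text{ for some }\lambda\in\kk,
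\qquad \pair PZ=0,\qquad \pair QZ=6.
\]
\end{proposition}

\subsection{The two closures}
Grade crossings by $\sigma_i=(1\to tq\,e_i)$ and $\sigma_i^{-1}=(t^{-1}q^{-1}e_i\to1)$. For a word $w$ in the $\sigma_i^{\pm1}$ and $e_i$, let $H(w)$ be the reduced homology of its closure with these gradings, shifted by $q^3$. The saddle maps $s$ and $s'$, both of degree $q^{-1}$, fit into the skein exact sequences
\begin{gather}
\cdots\to H^i(w\sigma_3)\to H^i(w)\xrightarrow{\,s\,}H^i(we_3)\to H^{i+1}(w\sigma_3)\to\cdots,\label{eq:skein+}\\
\cdots\to H^i(we_3)\xrightarrow{\,s'}H^i(w)\to H^i(w\sigma_3^{-1})\to H^{i+1}(we_3)\to\cdots.\label{eq:skein-}
\end{gather}
We name basis vectors by their bidegrees:
\[
a_i=t^iq^{2i},\qquad b_i=t^iq^{2i-2},\qquad y_i=t^iq^{2i-3},\qquad c_i=t^iq^{2i-4}.
\]

\begin{lemma}\label{lem:closures}
The space $H(\beta e_3)$ has basis $y_6,y_8,y_9$. For any basepoint, $H(\beta)$ has a basis consisting of
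\[
a_0,\ a_2,\ a_3,\ a_5,\quad b_4,\ b_6,\ b_7,\ b_9,\quad c_6,\ c_8,
\]
together with either both or neither of $b_8$ and $c_9$. Each $c_i$ that occurs is $s'(y_i)$.
\end{lemma}

\begin{proof}
Pulling a cap through $\Delta^2$ leaves a full twist on the other two strands. Hence the closure of $\beta e_3$ is the positive trefoil, whose homology is $q^2+t^2q^6+t^3q^8$. When this diagram is oriented, one strand of $\Delta^2$ runs backwards, so there are $n_-=6$ negative and $n_+=8$ positive crossings. The resulting shift is $q^3\cdot t^{n_-}q^{2n_--n_+}=t^6q^7$, which gives $y_6,y_8,y_9$.

Next put $\Delta_3=\sigma_1\sigma_2\sigma_1$, so that $\Delta^2=\Delta_3^2\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$. Then $\beta\sigma_3^{-1}=\sigma_1\sigma_2\Delta_3^2\sigma_3\sigma_2\sigma_1^2\sigma_2$ destabilises to
\[
\Delta_3^2\sigma_1\sigma_2^2\sigma_1^2\sigma_2
\sim\Delta_3^2\sigma_2\sigma_1\sigma_2^2\sigma_1^2
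=\Delta_3^2\sigma_1^2\sigma_2\sigma_1^3
\sim\sigma_1^5\sigma_2\Delta_3^2
=\sigma_1^6\sigma_2\sigma_1^3\sigma_2\sigma_1,
\]
where $\sim$ denotes conjugacy. The closure of the last word is the positive $(-2,3,7)$-pretzel knot. By \cite[Theorem 1.1 and Appendix]{Manion}, its reduced integral homology is free, with Poincar\'e polynomial
\[
q^{10}\big(1+t^2q^4+t^3q^6+t^5q^{10}\big)+q^{10}\big(t^4q^6+t^6q^{10}+t^7q^{12}+t^8q^{14}+t^9q^{16}\big).
\]
As $\beta\sigma_3^{-1}$ has writhe 13, our shift is $q^{3-13}$. So $H(\beta\sigma_3^{-1})$ has basis $a_0,a_2,a_3,a_5,b_4,b_6,b_7,b_8,b_9$.

The map $H(\beta\sigma_3^{-1})\to H(\beta e_3)$ in \eqref{eq:skein-} has degree $tq$, so its only possible non-zero entries are $b_7\mapsto y_8$ and $b_8\mapsto y_9$. Thus $H(\beta)$ has as a basis these nine classes and $c_i=s'(y_i)$ for $i=6,8,9$, except that the pairs $\{b_7,c_8\}$ and $\{b_8,c_9\}$ may be missing. If the first pair were missing, then $a_0$, $b_6$ and $c_6$ would all survive the spectral sequence of \ref{K:Lee} for degree reasons, which is impossible.
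\end{proof}

The next lemma is where the characteristic matters.

\begin{lemma}\label{lem:two}
For any basepoint, $s(b_9)$ is a non-zero multiple of $y_9$.
\end{lemma}

\begin{proof}
Since $H^{10}(\beta)=0$, the sequence \eqref{eq:skein+} shows that the claim is equivalent to $H^{10}(\beta\sigma_3)=0$. This concerns a knot, so it does not depend on the basepoint. We place the basepoint on the first strand.

Write $\beta=\gamma\sigma_2$, with $\gamma=\Delta^2\sigma_1$, and pull caps through $\Delta^2$ as before. The closure of $\gamma e_2$ is a positive Hopf link. The closure of $\gamma e_3$ is the split union of a positive trefoil, which carries the basepoint, and an unknot $O$. Both diagrams have six negative crossings.

In particular $H(\gamma e_2)$ lies in homological degrees 6 and 8. By the skein sequence at $\sigma_2$, the projection $H^9(\beta)\to H^9(\gamma)$ is therefore onto. Projections to a resolution of $\sigma_2$ commute with $s$ up to sign, so it suffices to show that $s\colon H^9(\gamma)\to H^9(\gamma e_3)$ is non-zero.

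By neck cutting, $ss'$ acts on $H(\gamma e_3)$ as the sum of a dot on the cap and a dot on the cup of $e_3$. These two points lie on $O$, six crossings apart. By \ref{K:dot}, $ss'=2x_O$, where $x_O$ is either dot. This is non-zero on $H^9(\gamma e_3)\cong\kk[x_O]/(x_O^2)$.
\end{proof}

\subsection{The splitting}
We first explain how to read homology off a complex. By Gaussian elimination \cite{BNfast}, we may assume that the differential of $X$ has no invertible entries. Let $G$ be the bigraded vector space with one \emph{generator} for each copy of $P$ or $Q$ in $X$. As a module,
\[
X=G\oplus SG\oplus xG,\qquad d=Sd_1+xd_2,\qquad d_1^2=0,
\]
where $d_1\colon G\to G$ exchanges the types $P$ and $Q$, and $d_2$ preserves them. Its homology is $H(\beta)\oplus H(\beta e_3)$, on which $S$ acts by $s$ and $s'$. Let $\bar d_2\colon\ker d_1\to\coker d_1$ be the map induced by $d_2$. Filtering by powers of $S$ divides the homology into three layers,
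\[
\ker\bar d_2,\qquad S\cdot(\ker d_1/\im d_1),\qquad x\cdot\coker\bar d_2,
\]
which we call \emph{top}, \emph{middle} and \emph{bottom}. Each class in Lemma \ref{lem:closures} spans its bidegree, so it belongs to exactly one layer. Bottom classes are killed by $S$, and multiples of $S$ are not top classes.

Choose the generators so that $d_1$ sends some of them (\emph{sources}) bijectively to others (\emph{targets}) and kills the rest. Call a generator \emph{single} if it is neither a source nor a target. Draw an $S$-arrow from each source to its target. The non-sources form a basis of $\ker d_1$, and the non-targets form a basis of $\coker d_1$. For each type and bidegree, draw as many disjoint $x$-arrows from the first basis to the second as the rank of $\bar d_2$ there. These arrows only record ranks, and may be chosen arbitrarily. The arrows divide the generators into directed paths. Counting dimensions in each bidegree, the homology has
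\begin{itemize}
\item a bottom class for the first generator of each path;
\item a middle class for each single generator;
\item a top class for the last generator of each path.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Define the \emph{weight} of $t^iq^j$ to be $2j-3i$. Then $a_i,b_i,y_i,c_i$ have weights $i$, $i-4$, $i-6$, $i-8$. So every class in Lemma \ref{lem:closures} has non-negative weight, except $c_6$, which has weight $-2$.

For a generator $g$, let $\varphi(g)$ be the weight of $xg$. Then $Sg$ and $g$ have weights $\varphi(g)+2$ and $\varphi(g)+4$. An $S$-arrow lowers $\varphi$ by one and an $x$-arrow raises it by one. Hence, if $g$ is a non-target on a path that starts at $g'$,
\begin{equation}\label{eq:weight}
\varphi(g)=\varphi(g')+\#\{\text{single generators before $g$ on the path}\}.
\end{equation}
Since $\varphi(g')$ is the weight of a homology class, $\varphi\geq-2$ on non-targets and $\varphi\geq-3$ on targets. So middle classes have weight at least 0, and top classes have weight at least 1. In what follows, ``degree'' means homological degree.

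\emph{Step 1: two generators of type $Q$.}
By these bounds, $c_6$ is the bottom class of a first generator $g_6$ of type $Q$. Its path is the only one that starts with $\varphi<0$. All generators on other paths have $\varphi\geq-1$, so $g_6$ is the only generator of degree 6 with $\varphi=-2$.

The class $y_6$ is not a top class, as it has weight 0, and it is not a bottom class, as $s'(y_6)\neq0$. It is thus the middle class of $g_6$, and $g_6$ is single. By \eqref{eq:weight}, all other middle classes have weight at least 1. Therefore $c_8$, which has weight 0, is the bottom class of a first generator $g_8$ of type $Q$.

\emph{Step 2: the summand $Q\to Q$.}
There is no homology above degree 9, so no path ends there. Hence there are no generators above degree 9, and every generator of degree 9 gives a top class. By Lemmas \ref{lem:closures} and \ref{lem:two}, $y_9$ and $c_9$ are multiples of $S$. So there is exactly one generator $g_9$ of degree 9. It has type $Q$, top class $b_9$ and middle class $y_9$; in particular it is single. Thus there is no source in degree 8, and $g_8$ is single, with middle class $y_8$.

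Every generator of degree 8 either precedes $g_9$ or gives a top class, which can only be $b_8$. If $b_8$ is present, then so is $c_9$, and then nothing precedes $g_9$. In either case $g_8$ is the only generator of degree 8. Every non-zero submodule of $X^8$ contains $xg_8$, which is not a boundary. Hence $d\colon X^7\to X^8$ is zero, and $X^{\geq8}=(Q\xrightarrow{\lambda x}Q)$ is a summand of $X$.

\emph{Step 3: the summand $Q$.}
A successor of $g_6$ would be a non-target of type $Q$ and degree 7. It could not be a source, by Step 2, and it could not be single, as $H^7(\beta e_3)=0$. So $g_6$ gives a top class. That is, there is a homogeneous cycle $z\equiv g_6$ modulo $S$. Since $xz=xg_6$ represents $c_6$, the cycle $z$ generates a copy of $Q$ that embeds in $X^6/dX^5$. As $Q$ is injective, this copy is a summand of the complex $X^{\leq7}$.

Let $W$ be the sum of the two summands, and let $Z$ be the complement. Then $W$ accounts for $b_6$, $y_6$, $c_6$ and all classes of degree at least 8. What remains is $a_0,a_2,a_3,a_5,b_4,b_7$, all of which lie in $H(\beta)$. Thus $\pair PZ=0$ and $\pair QZ=6$.
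\end{proof}

\section{Symmetric unions and proof of Theorem \ref{thm:Kh}}\label{sec:unions}

For $\varepsilon=\pm1$, define
\begin{equation}\label{eq:R}
T_\varepsilon=\tw^\varepsilon X+[3/2],\qquad R_\varepsilon=N\big(\,\overline{T_\varepsilon}+\tw T_\varepsilon\big),
\end{equation}
and write $R_\pm=R_{\pm1}$. The tangle $T_\varepsilon$ has no closed components, and it connects its ends as $\tw^\varepsilon Q+[3/2]=[\varepsilon+3/2]$ does. So $N(T_\varepsilon)$ is a knot. The diagram of $R_\varepsilon$ is mirror symmetric apart from the crossing added by the outer $\tw$, which we place on the axis. Smoothing this crossing along the axis gives the connected sum of $N(T_\varepsilon)$ and its mirror image. Thus $R_\varepsilon$ is a symmetric union, and all symmetric unions are ribbon knots \cite{Lamm}.

We need two properties of the summand $Z$.

\begin{lemma}\label{lem:Z}
Let $Z$ be a bounded complex with $\pair PZ=0$.
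\begin{enumerate}[(a)]
\item Up to grading shifts, $\tw^{\pm1}Z\simeq Z$.
\item If $Y=[-u/v]+[-1/2]$, with $u\geq0$ and $v\geq1$ coprime, then
\[
\pair YZ=(2u+v)\pair QZ.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Resolving the new crossing writes $\tw^{\pm1}Z$ as the cone of a map between $Z$ and $\Hom(P,Z)\otimes P$. The latter complex is contractible.

(b) A rational tangle other than $P$ and $Q$ has a crossing whose resolutions are its two Farey parents. By induction, $[-u/v]$ is equivalent to a complex with $u$ copies of $Q$ and $v$ copies of $P$ (cf.\ \cite{Thompson}). Applying this to $[-1/2]$ shows that $Y$ is an iterated cone of two copies of $[-u/v]$ and one copy of $[-u/v]+Q$. The last tangle is $Q$ with a two-bridge link of determinant $v$ tied into the marked arc, so it is equivalent to $v$ copies of $Q$. We may therefore take $Y$ to have $2u+v$ copies of $Q$ and $2v$ copies of $P$.

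These two numbers are also the determinants of the closures $N(P+Y)$ and $N(Q+Y)$. In the sum \ref{K:det} for $\Hom(P,Y)$, each copy of $P$ contributes zero and each copy of $Q$ contributes a root of unity. So all copies of $Q$ have the same $\delta$-grading modulo 2. Likewise, so do all copies of $P$. An entry $1$, $S$ or $x$ of the differential lowers $\delta$ by $1$, $1/2$ or $0$, respectively. Hence there are no invertible entries, and the entries $S$ either all go from $P$ to $Q$ or all go from $Q$ to $P$. The copies of $P$ thus form a quotient complex or a subcomplex, and we may discard them without changing $\pair YZ$.

Now $\Hom(Y,Z)=E\otimes\Hom(Q,Z)$ for a space $E$ of dimension $2u+v$. Up to signs, the differential is $1\otimes d+\mu\otimes x$ for some $\mu\colon E\to E$. Let $z\in\Hom(Q,Z)$ be a cycle. Since $\pair PZ=0$, we have $zS=dw$ for some $w$. Then $zx=d(wS)$ and $(wS)x=0$. So for homogeneous $f\in E$, the element $f\otimes z\pm\mu f\otimes wS$ is a cycle for the appropriate sign. The spectral sequence of the filtration by homological degree in $E$ therefore collapses at $E\otimes H^*\Hom(Q,Z)$.
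\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kh}]
For complexes $A$ and $B$, put
\[
r(A,B)=\big\langle A+[3/2],\ \tw(B+[3/2])\big\rangle.
\]
This is additive under direct sums in each variable, and $\rk\rKh(R_\varepsilon)=r(\tw^\varepsilon X,\tw^\varepsilon X)$. By Proposition \ref{prop:split} and Lemma \ref{lem:Z}(a),
\[
\tw^\varepsilon X\simeq\tw^\varepsilon W\oplus Z,\qquad
\tw^\varepsilon W=[\varepsilon]\oplus\big([\varepsilon]\xrightarrow{\lambda x}[\varepsilon]\big).
\]
The number $r([\varepsilon],B)$ is the rank of the homology of a knot when $B$ is $[\varepsilon]$ or $\tw^\varepsilon X$. By \ref{K:dot}, the dot $x$ acts as zero on this homology, and so it also acts as zero when $B$ is a summand of $\tw^\varepsilon X$. For all these $B$ we get $r(\tw^\varepsilon W,B)=3r([\varepsilon],B)$. The same holds in the second variable. Therefore
\begin{equation}\label{eq:expand}
\rk\rKh(R_\varepsilon)=9\,r([\varepsilon],[\varepsilon])+3\,r(Z,[\varepsilon])+3\,r([\varepsilon],Z)+r(Z,Z).
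\end{equation}

Write $[\varepsilon]+[3/2]=[n/2]$, so that $n=1$ or $n=5$. Then $r([\varepsilon],[\varepsilon])$ is the rank for the two-bridge knot $N([-n/2]+[n/(n+2)])$, which equals its determinant $n^2$. By \eqref{eq:adjoint}, we have $r(Z,[\varepsilon])=\pair{Y_+}Z$ and $r([\varepsilon],Z)=\pair{Y_-}Z$, where
\[
Y_\pm=\tw^{\pm1}[n/2]+[-3/2]=\Big[\frac{n}{2\pm n}-1\Big]+[-1/2].
\]
These tangles have the form required in Lemma \ref{lem:Z}(b):
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cc|cc}
 & & \multicolumn{2}{c|}{Y_+} & \multicolumn{2}{c}{Y_-}\\
\varepsilon & n & -u/v & 2u+v & -u/v & 2u+v\\ \hline
-1 & 1 & -2/3 & 7 & 0/1 & 1\\
+1 & 5 & -2/7 & 11 & -8/3 & 19
\end{array}
\]
Since $\pair QZ=6$, Equation \eqref{eq:expand} becomes
\begin{align*}
\rk\rKh(R_-)&=9\cdot1+18\cdot(7+1)+r(Z,Z)=153+r(Z,Z),\\
\rk\rKh(R_+)&=9\cdot25+18\cdot(11+19)+r(Z,Z)=765+r(Z,Z).
\end{align*}
The difference is $612$. Finally, $k=\rk\rKh(R_-)$ is odd, so the ribbon knot $R_+\#R_-$ has rank $k(k+612)\equiv1+4\pmod8$.
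\end{proof}

\end{document}
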